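# Indecomposable cores need not be projective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terao proved that an arrangement of at least three hyperplanes is indecomposable exactly when every Arrow-type aggregation rule on its chambers is a projection. The analogous statement for graphs is a problem of Larose and Tardif, stated as a conjecture for cores by Okrasa and Rzążewski. We adapt Terao's method to disprove it. More strongly, connected indecomposable graphs can reproduce all polymorphisms of an arbitrary finite structure without acquiring new endomorphisms. We also answer a question of Larose by constructing a projective core that is not strongly projective. Finally, we show that recognizing projective graphs is coNP-complete, and we give indecomposable cores $H$ for which $H$-colouring is solvable in time $(O(\log\log|H|))^{\mathrm{tw}}\,n^{O(1)}$.

## 1. Introduction

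Graphs are finite, undirected and loopless unless stated otherwise. We write $u\sim v$ for adjacency and $|H|$ for the number of vertices. In a product of graphs, two tuples are adjacent if they are adjacent in every coordinate. The empty product $\mathbf 1$ is a single looped vertex. A graph is *indecomposable* if it is not a product of two graphs, loops allowed, each with at least two vertices.

A *polymorphism* of a graph or relational structure $H$ is a homomorphism $\varphi:H^n\to H$. It is *idempotent* if $\varphi(v,\dots,v)=v$ for all $v$. We call $H$:

- a *core* if all its endomorphisms are automorphisms;
- *rigid* if its only endomorphism is the identity;
- *projective* if all its idempotent polymorphisms are projections.

A nontrivial product is never projective, because of the polymorphism $((a,b),(a',b'))\mapsto(a,b')$. Larose and Tardif [13, Problem 2] asked about the converse in 2001. Okrasa and Rzążewski [15, Conjecture 1] conjectured it for cores.

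**Conjecture A.** A connected core with at least three vertices is projective if and only if it is indecomposable.

A graph $H$ is *truly projective* if, for every $n\ge2$ and every connected core $W$ homomorphically incomparable with $H$, every homomorphism $\Phi:H^n\times W\to H$ with $\Phi(v,\dots,v,w)=v$ is a projection. Larose [11, 12] introduced the more restrictive class of *strongly projective* graphs and asked whether it contains all projective graphs. A weaker form is [15, Conjecture 2].

**Conjecture B.** Every projective core is truly projective.

### Previous results

Larose and Tardif [13] proved that a connected graph with at least three vertices is projective if and only if its binary idempotent polymorphisms are projections. Łuczak and Nešetřil [14] proved that almost all graphs are projective. Larose [12] proved that the known families of projective graphs are strongly projective. Baril, Couceiro and Lagerkvist [1] verified Conjecture A for graphs with at most seven vertices.

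The two conjectures are the graph-theoretic assumptions in the conditional classifications of $H$-colouring by treewidth [15] and clique-width [4]. See [6] for their role in the case of cutwidth. They were still cited as long-standing conjectures in July 2026 [2].

### New results

Both conjectures are false.

**Theorem 1.** Let $\mathbb A$ be a structure with a finite nonempty domain $A$ and finitely many relations. There is a connected, non-bipartite, indecomposable, non-projective graph $H$, whose vertex set contains $A$, such that:

1. every polymorphism of $H$ preserves $A$;
2. the restrictions of these polymorphisms to $A$ are exactly the polymorphisms of $\mathbb A$;
3. restriction is a monoid isomorphism $\operatorname{End}(H)\to\operatorname{End}(\mathbb A)$.

In particular, $H$ is a core whenever $\mathbb A$ is. Taking $|A|=1$ gives a rigid counterexample to Conjecture A.

For endomorphisms alone, the universality of graphs is due to Hedrlín and Pultr [7]. Encodings into *directed* graphs that retain much of the polymorphism structure are also known [3]. They use digraphs whose powers are disconnected, whereas all powers of our $H$ are connected.

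**Theorem 2.** There are connected, incomparable, projective graphs $H$ and $W$ such that $H$, $W$ and $H\times W$ are rigid, and some homomorphism $\Phi:H^2\times W\to H$ with $\Phi(v,v,w)=v$ is not a projection. Thus $H$ is a projective core that is neither truly nor strongly projective.

Indecomposability of connected non-bipartite graphs can be tested in polynomial time [9]. The next theorem shows that no efficiently testable condition can repair Conjecture A, unless P = NP.

**Theorem 3.** Deciding whether a connected graph is projective is coNP-complete. It remains coNP-hard for rigid indecomposable graphs.

For a fixed graph or digraph $\mathbb A$, consider deciding whether an input $G$ has a homomorphism to $\mathbb A$, given a tree decomposition of $G$ of width $t$. Let $c(\mathbb A)$ be the infimum of the $c\ge1$ for which this can be done in time $c^t n^{O(1)}$, where $n$ is the input size.

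Standard dynamic programming gives $c(H)\le |H|$. The classification in [15] gives equality for connected indecomposable cores with at least three vertices, assuming the conjectures and SETH. (See [5] for the current status of SETH and its variants.) Our result uses no complexity hypothesis.

**Theorem 4.** There is an absolute constant $c_0$ such that, for every digraph $\mathbb A$, the graph $H$ in Theorem 1 can be chosen with
$$c(\mathbb A)\le c(H)\le\max\{c_0,c(\mathbb A)\}.$$
Moreover, there are arbitrarily large connected rigid indecomposable graphs $H$ with $c(H)=O(\log\log|H|)$.

So determining $c(H)$ for connected indecomposable cores would determine it for all digraphs with $c(\mathbb A)>c_0$.

### Method

Terao [16] records each chamber by its signs. He uses circuits to show that the decisive sets of voters for different signs coincide and form an ultrafilter (compare [10]). Connectivity then spreads one dictator over the whole arrangement. Lemmas 5 and 7 carry out this scheme for graphs.

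The scheme determines the outcome only where the dictator has a strict opinion. If zero signs are allowed, a second voter can break the dictator's ties. This is the familiar composition of faces of an arrangement, and it exists even for indecomposable arrangements.

We therefore build a graph in which some vertices are ties. The difficulty is to let a second argument break these ties while preventing any endomorphism from breaking them. A counting argument (Lemma 8) does this.

We also use the classical device of rigid gadgets held together by triangles [8], and the fact that a product of connected non-bipartite graphs is connected [17]. The examples are explicit but very large, and we have not tried to minimize them.

## 2. An Arrow theorem for building blocks

Let $m\ge101$ be odd, and let $C$ be the cycle $0,1,\dots,m-1$. Form $\Gamma$ by adding to $C$:

- two *marker* chords, $\{0,4\}$ and $\{5,10\}$;
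- the *optional* chords $\{4i,4i+3\}$ for $3\le i<\lfloor m/4\rfloor$.

The chords span disjoint intervals. The graph $\Gamma$ is triangle-free and has maximum degree $3$.

There are $o=\lfloor m/4\rfloor-3$ optional chords. A *block* of order $m$ is the complement of a graph consisting of $C$, both markers, and exactly $\lfloor o/2\rfloor$ optional chords. The number of blocks is
$$N_m=\binom{o}{\lfloor o/2\rfloor}\ge \frac{2^{m/4-4}}{m}.$$

Every block contains the complement $F$ of $\Gamma$. Any three vertices of a block have a common neighbour, and the same holds in any product of blocks. In particular, blocks are connected and non-bipartite.

**Lemma 5.** Let $B_1,\dots,B_n,B$ be blocks of order $m$, with $n\ge 1$. Every homomorphism $\varphi:B_1\times\dots\times B_n\to B$ is the projection onto a coordinate $i$ with $B_i=B$.

*Proof.* **Step 1: unanimity.** The map $\sigma(v)=\varphi(v,\dots,v)$ is a homomorphism $F\to B$. We show that it is the identity.

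The preimage of each edge $\{k,k+1\}$ of $C$ is a clique of $\Gamma$, so
$$|\sigma^{-1}(k)|+|\sigma^{-1}(k+1)|\le2.$$
Summing around $C$ shows that all these inequalities are equalities. Since $m$ is odd, $\sigma$ is a bijection. Thus $\sigma^{-1}$ embeds the complement of $B$ in $\Gamma$.

Deleting the ends of any chord disconnects $\Gamma$, so no Hamiltonian cycle of $\Gamma$ uses a chord. Hence $\sigma^{-1}$ is a symmetry of $C$. It preserves chord lengths, so it preserves each marker. The only non-identity symmetry preserving $\{0,4\}$ is $k\mapsto4-k$, and this does not preserve $\{5,10\}$. So $\sigma$ is the identity.

**Step 2: invariant sets.** Write $N_C[u]=\{u-1,u,u+1\}$. No element of $N_C[u]$ is adjacent to $u$ in $B$. We will use the following fact.

$(*)$ If $u\ne a$, then some $w\in N_C[u]$ is adjacent to $a$ in $F$.

Indeed, take $w=u$ if $ua$ is an edge of $F$. Otherwise take a $C$-neighbour $w\neq a$ of $u$. Since $\Gamma$ is triangle-free, $w$ is at $\Gamma$-distance exactly $2$ from $a$.

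Call two vertices *far* if their $\Gamma$-distance is at least $4$. We claim that $\varphi(X^n)\subseteq X$ for every set $X$ of pairwise far vertices.

Suppose $v\in X^n$ and $u=\varphi(v)\notin X$. If $u$ has no $\Gamma$-neighbour in $X$, put $w=u$. If it has such a neighbour $a$, choose $w$ as in the proof of $(*)$. In both cases $w\in N_C[u]$ is $F$-adjacent to all of $X$. Then $(w,\dots,w)\sim v$, so $w\sim u$ in $B$ by Step 1. This is a contradiction.

**Step 3: decisive sets.** For far vertices $a,b$ and $I\subseteq[n]$, let $\langle a,b\rangle_I$ be the tuple equal to $a$ on $I$ and to $b$ elsewhere. Its image is $a$ or $b$. Put
$$\mathcal K_{ab}=\{I:\varphi(\langle a,b\rangle_I)=a\}.$$

Let $a,b,c$ be pairwise far. Since $\langle a,b\rangle_I\sim\langle c,a\rangle_I$, we have $\mathcal K_{ab}\subseteq\mathcal K_{ca}$. Rotating the triple gives $\mathcal K_{ab}=\mathcal K_{bc}=\mathcal K_{ca}$.

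A ball of radius $3$ in $\Gamma$ has at most $22$ vertices, so some vertex is far from any four given ones. Given far pairs $a,b$ and $a',b'$, we can therefore choose $c,d$ so that any three consecutive terms of $a,b,c,d,a',b'$ are pairwise far. Hence all the $\mathcal K_{ab}$ equal one family $\mathcal K$.

We have $[n]\in\mathcal K$. Since $\langle a,b\rangle_I=\langle b,a\rangle_{I^c}$, exactly one of $I$ and $I^c$ belongs to $\mathcal K$.

Every partition of $[n]$ into three possibly empty parts $I_a,I_b,I_c$ has a part in $\mathcal K$. To see this, let $v$ take pairwise far values $a,b,c$ on these parts. By Step 2 and symmetry we may assume $\varphi(v)=a$. Since $v\sim\langle b,a\rangle_{I_a}$, the latter tuple has image $b$, so $I_a\in\mathcal K$.

Choose a minimal $I\in\mathcal K$. It is nonempty, so choose $i\in I$. The partition $\{i\},\,I\setminus\{i\},\,I^c$ shows that $\{i\}\in\mathcal K$.

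**Step 4: the dictator.** Suppose $u=\varphi(v)\ne v_i$ for some $v$. By $(*)$, choose $a\in N_C[u]$ that is $F$-adjacent to $v_i$. Extend $a$ to a pairwise far triple $a,b,c$.

Every vertex is $F$-adjacent to $b$ or to $c$. So there is a tuple $w\sim v$ with $w_i=a$ and all other entries in $\{b,c\}$. This tuple is adjacent to $\langle b,a\rangle_{\{i\}}$ and $\langle c,a\rangle_{\{i\}}$, whose images are $b$ and $c$. By Step 2, $\varphi(w)=a$. Thus $a\sim u$ in $B$, a contradiction.

So $\varphi$ is the $i$-th projection. Then every edge of $B_i$ is an edge of $B$. All blocks have equally many edges, so $B_i=B$. ∎

In particular, blocks are rigid and projective. Also, in a block, $q$ is the only vertex adjacent to all neighbours of $q$. Otherwise, moving $q$ to another such vertex would be a non-identity endomorphism.

## 3. The base graph

From now on $m>1000$ is prime, and blocks have order $m$ unless stated otherwise. Put
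$$\Theta=\{(1,t,t^2,t^3,t^4):t\in\mathbb F_{m^3}\}.$$
Any five elements of $\Theta$ are linearly independent, by the Vandermonde determinant. Let $V$ be the $\mathbb F_m$-span of $\Theta$, so that $|V|\le m^{15}$.

A *line* is a set $x+\mathbb F_m\theta$ with $x\in V$ and $\theta\in\Theta$. Each line has $m$ points, each point lies on $m^3$ lines, and there are $m^2|V|$ lines.

Fix an integer $s$ with $0\le 2s\le m$. We define graphs $M\subseteq L\subseteq S$.

- The graph $M$ has vertex set $V$ and is obtained by placing a block on each line, using any bijection. These are the *line blocks*. Since $\Theta$ spans $V$, the graph $M$ is connected.

- Let $\eta$ be a sum of three distinct elements of $\Theta$. Form $L$ from $M$ by adding the $s$ disjoint edges $e_r=((2r-1)\eta,\,2r\eta)$ for $1\le r\le s$. We call these *links*, and we remember the order of their ends.

- Form $S$ from $L$ by adding, for each $x\in V$, a further $2m+2$ disjoint *anchor blocks*, and joining one vertex of each to $x$. Name these joined vertices $z_x,z'_x$ and $z_{x,k}^+,z_{x,k}^-$ for $k\in[m]$.

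We take all line blocks and anchor blocks to be different members of the family of Section 2, and call them the *used* blocks. This is possible, with a block left unused, because
$$(m^2+2m+2)|V|<2m^{17}<N_m.$$
Also $|S|\le3m^{17}$, and hence $m|S|<2^m$.

**Lemma 6.**

(a) Used blocks are induced subgraphs of $S$ and pairwise share at most one vertex. Every triangle of $S$ lies in a used block.

(b) If $x\in V$ and $u\in S\setminus\{x\}$, then at most three lines through $x$ contain a neighbour of $u$ other than $x$.

(c) Every homomorphism from a product of one or more blocks to $S$ is the projection onto a factor that is a used block, followed by its inclusion in $S$.

(d) If $q$ lies in a used block $Q$, then $q$ is the only vertex of $S$ adjacent to all $Q$-neighbours of $q$.

*Proof.* (a) Two lines share at most one point. By independence, the three edges of a triangle of $M$ have the same direction, so the triangle lies on a line.

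Also by independence, $\eta$ is not a combination of at most two elements of $\Theta$. So the ends of a link lie on no common line and have no common neighbour in $M$. Since links are disjoint, no triangle contains a link. Finally, the edges attaching the anchor blocks are bridges.

(b) At most one edge outside $M$ joins $u$ to a point of $V$. This accounts for at most one line. If $x'=x+\alpha\theta\ne x$ is adjacent to $u$ in $M$, then
$$u-x=\alpha\theta+\alpha'\theta'$$
with $\alpha,\alpha'\ne0$. The nonzero vector $u-x$ has at most one expression as a combination of at most two distinct elements of $\Theta$, and $\theta$ must occur in it. This leaves at most two choices of $\theta$.

(c) Fix an edge $pq$ of the product. It lies in a triangle, so its image lies in a unique used block $B$. Given any vertex $r$ of the product, choose $u$ adjacent to $p,q,r$, and then $w$ adjacent to $p,u,r$. Consecutive triangles in the sequence $pqu,\ puw,\ uwr$ share an edge. By (a), all their images lie in $B$. So the whole product maps into $B$, and Lemma 5 applies.

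(d) The $Q$-neighbourhood of $q$ contains an edge. By (a), any common neighbour of this set lies in $Q$. Now use the remark after Lemma 5. ∎

## 4. A graph with ties

The construction has two inputs:

- a structure $\mathbb A=(A;R_1,\dots,R_s)$ with binary relations;
- a *label graph* $\Lambda$ with $|\Lambda|\le m|S|$, together with a vertex-surjective homomorphism $\lambda:\Lambda\to S$.

The graph $H=H(\mathbb A,\Lambda)$ consists of the anchor blocks and a *fibre* $D_x$ for each $x\in V$. The fibre $D_x$ contains two kinds of vertices:

- a *tie* $(x,a)$ for each $a\in A$;
- a *strict vertex* $[x,j]$ for each $j\in\Lambda$ with $\lambda(j)\ne x$.

Give the strict vertices of each fibre distinct sign vectors in $\{+,-\}^m$, using both constant vectors. This is possible since $|\Lambda|<2^m$.

Say that $[x,j]$ *waives* an edge $xx'$ of $L$ if $\lambda(j)\sim x'$ in $S$. By Lemma 6(b), a strict vertex waives edges in at most three line blocks.

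The edges of $H$ are as follows.

- **(E1)** The edges inside the anchor blocks.
- **(E2)** The vertices $z_x,z'_x$ are adjacent to all of $D_x$. The vertex $z_{x,k}^{\pm}$ is adjacent to the strict vertices of $D_x$ whose $k$-th sign is $\pm$.
- **(E3)** For each edge $xx'$ of $M$ and each $a\in A$, put $(x,a)\sim(x',a)$. For each link $e_r=(x,x')$ and each $(a,a')\in R_r$, put $(x,a)\sim(x',a')$.
- **(E4)** Put $[x,j]\sim[x',j']$ if $x\sim x'$ in $L$ and $j\sim j'$ in $\Lambda$.
- **(E5)** A vertex $[x,j]$ that waives $xx'$ is adjacent to all of $D_{x'}$.

The graph $H$ is non-bipartite. It is connected, since the ties contain a copy of $M$ and everything else is attached to this copy through (E1) and (E2).

Collapsing each $D_x$ to $x$ and fixing the anchor blocks gives a homomorphism $g:H\to S$. The edge rules also give the following property.

**(T)** A non-tie that is adjacent to a tie of $D_x$ is adjacent to all of $D_x$.

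**Lemma 7 (dictator).** Let $X=H^n$, or let $X=H\times W$ with $W$ an unused block. For every homomorphism $\varphi:X\to H$ there is a coordinate $i$, belonging to a factor $H$, such that
$$\varphi(v)=v_i\ \text{ if $v_i$ is not a tie},\qquad \varphi(v)\in D_x\ \text{ if }v_i\in D_x.$$
Moreover, $H$ is indecomposable.

*Proof.* Fix an anchor block $Q$, and restrict $g\varphi$ to $Q^n$ or to $Q\times W$. By Lemma 6(c), this restriction is the projection onto a coordinate $i(Q)$ belonging to a factor $Q$.

Write $X=H\times Y$ with this coordinate first. Since $g^{-1}(q)=\{q\}$ for $q\in Q$, some $y\in Y$ satisfies
$$\varphi(q,y)=q\quad\text{for all }q\in Q.$$
If $y$ has this property and $y'\sim y$, then $\varphi(q,y')$ is adjacent to all $Q$-neighbours of $q$. By Lemma 6(d), $y'$ has the property too. As $Y$ is connected, every $y$ has it.

The coordinate $i(Q)$ does not depend on $Q$. Otherwise a tuple with entries $q\in Q$ at $i(Q)$ and $q'\in Q'$ at $i(Q')$ would have two different images. Call the common coordinate $i$.

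Now let $v_i\in D_x$, and let $z$ be an anchor-block vertex adjacent to $v_i$. Some tuple $v'\sim v$ has $v'_i=z$, so $\varphi(v)\sim z$. Taking $z=z_x$ and $z=z'_x$ gives $\varphi(v)\in D_x$. If $v_i$ is strict, the remaining choices of $z$ show that $\varphi(v)$ is strict with the same sign vector. Hence $\varphi(v)=v_i$.

Finally, suppose $H=H_1\times H_2$, and consider the polymorphism $((a,b),(a',b'))\mapsto(a,b')$. If its dictator is the first coordinate, take $(a,b)$ to be a non-tie. Then $b'=b$ for all $b'$, so $|H_2|=1$. In the other case $|H_1|=1$. ∎

The next lemma says that ties can be broken only with the help of a second argument.

**Lemma 8 (tie-breaking).** Let $P$ be a block or $\mathbf 1$. Let $\psi:M\times P\to H$ be a homomorphism with $\psi(x,y)\in D_x$ for all $x,y$. Suppose that some value of $\psi$ is strict. Then $P$ is a used block, and for some line block $B$ there is a homomorphism
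$$j:B\times P\to\Lambda\qquad\text{with}\qquad\lambda(j(x,y))=y.$$

*Proof.* Let $U\ne\varnothing$ be the set of $x\in V$ such that $\psi(x,y)$ is strict for some $y$. Call a line block *spoiled* if one of its edges is waived by a value of $\psi$. There are at most $3|P||U|\le3m|U|$ spoiled blocks.

On the other hand, at least $m^3|U|/m=m^2|U|$ lines meet $U$. So some unspoiled line block $B$ meets $U$.

No edge of $B\times P$ is mapped to an edge of type (E5). Hence, if one end of such an edge has a strict image, the image edge has type (E4), and the other end also has a strict image. Since $B\times P$ is connected and $B$ meets $U$, we obtain
$$\psi(x,y)=[x,j(x,y)]\qquad\text{on }B\times P,$$
where $j:B\times P\to\Lambda$ is a homomorphism.

By the definition of strict vertices, $\lambda(j(x,y))\ne x$. So $\lambda j$ is not the projection onto the first factor. By Lemma 6(c), $P$ is a used block and $\lambda j$ is the projection onto $P$. ∎

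## 5. Proof of Theorem 1

**Reduction to binary relations.** Let $k\ge1$ bound the arities of $\mathbb A$. Consider the structure on $A^k$ with the relations
$$\{(u,v):u_i=v_j\}\qquad(i,j\in[k]),$$
together with $\{(u,u):(u_1,\dots,u_r)\in R\}$ for each $r$-ary relation $R$ of $\mathbb A$.

An operation preserves the first family exactly when it is the coordinatewise action of a single operation $p$ on $A$. It then preserves the second family exactly when $p$ is a polymorphism of $\mathbb A$. After identifying $A$ with the diagonal of $A^k$, it therefore suffices to treat structures with binary relations.

So let $\mathbb A=(A;R_1,\dots,R_s)$ be binary, and choose a prime $m>\max\{1000,2s\}$. Take $\Lambda=S$ and $\lambda=\mathrm{id}$, and put $H=H(\mathbb A,S)$. Identify $A$ with the set of ties in $D_0$. We already know that $H$ is connected, non-bipartite and indecomposable.

**Restriction.** Let $\varphi:H^n\to H$ be a homomorphism, and let $a\in A^n$. The map
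$$x\mapsto\varphi((x,a_1),\dots,(x,a_n))$$
is a homomorphism $M\to H$. By Lemma 7 it sends $x$ into $D_x$. By Lemma 8 with $P=\mathbf 1$, all its values are ties. Since $M$ is connected, (E3) shows that it has the form $x\mapsto(x,p(a))$.

Thus $\varphi$ preserves $A$ and restricts to $p$. Applying (E3) over the link $e_r$ shows that $p$ preserves $R_r$. When $n=1$, Lemma 7 also shows that $\varphi$ fixes every non-tie, so $p$ determines $\varphi$.

**Extension.** Let $p$ be an $n$-ary polymorphism of $\mathbb A$. We define $\hat p:H^n\to H$ as follows. If $v_1$ is not a tie, put $\hat p(v)=v_1$. If $v_1$ is a tie in $D_x$, use these rules:

1. If some $v_i\notin D_x$, put $\hat p(v)=[x,g(v_i)]$ for the first such $i$.
2. If all $v_i\in D_x$ and some $v_i$ is strict, let $\hat p(v)$ be the first strict entry.
3. If $v_i=(x,a_i)$ for all $i$, put $\hat p(v)=(x,p(a_1,\dots,a_n))$.

In all three cases $\hat p(v)\in D_x$.

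Let $v\sim v'$. We check that $\hat p(v)\sim\hat p(v')$. This is immediate if neither $v_1$ nor $v'_1$ is a tie, and it follows from (T) if exactly one of them is. So let $v_1\in D_x$ and $v'_1\in D_{x'}$ be ties. Then $xx'$ is an edge of $L$.

*Case 1: rule 1 applies to at least one of the tuples.* Let $i$ be least with $v_i\notin D_x$ or $v'_i\notin D_{x'}$. By symmetry, assume $v_i\notin D_x$. Then $\hat p(v)=[x,g(v_i)]$, and $g(v_i)\sim g(v'_i)$.

- If $v'_i\in D_{x'}$, then $g(v_i)\sim x'$. So $\hat p(v)$ waives $xx'$, and (E5) applies.
- Otherwise $\hat p(v')=[x',g(v'_i)]$, and (E4) applies.

*Case 2: rule 1 applies to neither tuple, and rule 2 applies to at least one.* Let $i$ be least such that $v_i$ or $v'_i$ is strict. Assume $v_i$ is strict, so that $\hat p(v)=v_i$.

- If $v'_i$ is a tie, (T) applies.
- Otherwise $\hat p(v')=v'_i\sim v_i$.

*Case 3: rule 3 applies to both tuples.* Then (E3) applies, because $p$ preserves equality and every $R_r$.

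So $\hat p$ is a polymorphism extending $p$. This proves the three assertions of the theorem.

**Non-projectivity.** Take $p$ to be the first binary projection. Then $\hat p$ is idempotent. For an anchor-block vertex $q$, the value
$$\hat p((x,a),q)=[x,q]$$
differs from both arguments. Hence $H$ is not projective. ∎

## 6. Proofs of Theorems 2 and 3

In this section $\mathbb A$ has one element and no relations. So $L=M$, and we write $x$ for the unique tie of $D_x$. We vary the label graph $\Lambda$.

**Lemma 9.**

(a) $H$ is rigid.

(b) Suppose that, for some anchor block $Q$, no line block $B$ admits a homomorphism $j:B\times Q\to\Lambda$ with $\lambda(j(x,y))=y$. Then $H$ is projective.

(c) Let $Y$ be a block or $\mathbf 1$. Suppose that $\tau:S\times Y\to\Lambda$ is a homomorphism with $\lambda(\tau(u,y))=u$. Then there is a homomorphism $\Phi:H^2\times Y\to H$ with $\Phi(u,u,y)=u$ that is not a projection.

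*Proof.* (a) Apply Lemma 7 with $n=1$, and then Lemma 8 with $P=\mathbf 1$.

(b) Let $\varphi:H^n\to H$ be a homomorphism with $n\ge2$. We may assume that its dictator is the first coordinate. Call $y\in H^{n-1}$ *good* if $\varphi(x,y)=x$ for every tie $x$. By Lemma 7, it suffices to show that every $y$ is good.

Apply Lemma 8 to the map $(x,q)\mapsto\varphi(x,q,\dots,q)$ on $M\times Q$. By the hypothesis, $(q,\dots,q)$ is good for every $q\in Q$.

Now let $y$ be good and $y'\sim y$. Then $\varphi(x,y')\in D_x$ is adjacent to every tie $x'$ with $x'\sim x$ in $M$. A strict vertex with this property would waive an edge on each of the $m^3$ lines through $x$, which is impossible. So $y'$ is good. Since $H^{n-1}$ is connected, every $y$ is good.

(c) Call $(u,v,y)$ *active* if $u$ is a tie $x$ and $g(v)\ne x$. Define
$$\Phi(u,v,y)=\begin{cases}[x,\tau(g(v),y)]&\text{if $(u,v,y)$ is active, with $u=x$},\\ u&\text{otherwise.}\end{cases}$$

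Consider adjacent triples $(u,v,y)$ and $(u',v',y')$. If neither is active, their images are $u\sim u'$. If both are active, (E4) applies.

Suppose only the first is active, with $u=x$. If $u'$ is not a tie, (T) applies. If $u'$ is a tie $x'$, then $g(v')=x'$, so $g(v)\sim x'$. Thus $\Phi(u,v,y)$ waives $xx'$, and (E5) applies.

So $\Phi$ is a homomorphism. No triple $(u,u,y)$ is active, so $\Phi(u,u,y)=u$. For a tie $x$ and an anchor-block vertex $q$, the value $\Phi(x,q,y)$ is strict, so $\Phi$ is not a projection. ∎

### Proof of Theorem 2

Let $W$ be an unused block. Take $\Lambda=S\times W$, with $\lambda$ the first projection.

By Lemma 5, $W$ is rigid and projective, and there is no homomorphism $B\times Q\to W$ for used blocks $B,Q$. So $H$ is rigid and projective by Lemma 9(a) and (b). Lemma 9(c), with $Y=W$ and $\tau=\mathrm{id}$, supplies $\Phi$.

A homomorphism $H\to W$ would restrict to an anchor block, contradicting Lemma 5. A homomorphism $W\to H$, composed with $g$, would contradict Lemma 6(c). So $H$ and $W$ are incomparable.

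It remains to show that $H\times W$ is rigid. Let an endomorphism have components $\alpha:H\times W\to H$ and $\beta:H\times W\to W$.

By Lemma 7, $\alpha(v,w)=v$ for non-ties $v$, and $\alpha(x,w)\in D_x$ for ties $x$. Since $W$ is unused, Lemma 8 gives $\alpha(x,w)=x$.

By Lemma 5, $\beta(q,\cdot)$ is the identity when $q$ lies in an anchor block. If $\beta(v,\cdot)$ is the identity and $v'\sim v$, then $\beta(v',w)$ is adjacent to all neighbours of $w$, so it equals $w$. Since $H$ is connected, $\beta(v,w)=w$ for all $v$ and $w$. ∎

### Proof of Theorem 3

By the criterion of Larose and Tardif quoted in Section 1, a connected non-projective graph with at least three vertices has a binary idempotent polymorphism that is not a projection. Its table is a certificate of polynomial size. So the problem is in coNP.

For hardness, we reduce 3-colourability to non-projectivity. Given a graph $G$, choose the least prime $m>\max\{1000,4|G|\}$. The complement of a block has maximum degree $3$, so every block contains a clique of size at least $m/4$. We can therefore regard $G$ as a subgraph, not necessarily induced, of an anchor block $Q$.

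Let $\Lambda$ have the vertices $(u,c)$ with $u\in S$ and $c\in\{1,2,3\}$, and put $\lambda(u,c)=u$. Define
$$(u,c)\sim(u',c')\iff u\sim u'\text{ in }S,\ \text{ and }\ \bigl(c\ne c'\text{ or }uu'\notin E(G)\bigr).$$

The resulting graph $H$ is connected, rigid and indecomposable. It has $m^{O(1)}$ vertices. It can be built in polynomial time by taking the blocks in lexicographic order of their sets of optional chords.

Suppose $G$ has a 3-colouring $\gamma$. Extend $\gamma$ arbitrarily to the vertices of $S$. Then $u\mapsto(u,\gamma(u))$ is a homomorphism $S\to\Lambda$. By Lemma 9(c) with $Y=\mathbf 1$, the graph $H$ is not projective.

Conversely, suppose $H$ is not projective. By Lemma 9(b), for some line block $B$ there is a homomorphism
$$B\times Q\to\Lambda,\qquad(x,y)\mapsto(y,\gamma(x,y)).$$
Fix a four-vertex clique $K$ in $B$. Give each $y\in G$ a colour that occurs at least twice among the values $\gamma(x,y)$ with $x\in K$.

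If the ends of an edge $yy'$ of $G$ received the same colour, there would be distinct $x,x'\in K$ with $\gamma(x,y)=\gamma(x',y')$. Since $(x,y)\sim(x',y')$, this contradicts the definition of $\Lambda$. Hence $G$ is 3-colourable. ∎

## 7. Proof of Theorem 4

Fix $m=1009$, $s=1$ and $\Lambda=S$, and fix all choices of blocks and signs. For a digraph $\mathbb A=(A;R)$, let $H=H(\mathbb A,S)$.

Let $H_0$ be the graph obtained in this way from the one-element digraph with a loop, and put $c_0=|H_0|$. We identify the ties of $H_0$ with the points of $V$. Forgetting the $A$-coordinate of ties gives a homomorphism $\kappa:H\to H_0$.

Let $f$ be the binary polymorphism $\hat p$ of $H_0$ from Section 5. By its definition, $f(u,v)$ is a tie only if $u$ is a tie and $u=v$.

**Upper bound.** Let $G$ be given with a tree decomposition of width $t$. Standard dynamic programming finds a homomorphism $G\to H_0$, or shows that none exists, in time $c_0^t n^{O(1)}$. The same holds when each vertex has a list of allowed images.

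Find a homomorphism $h:G\to H_0$, and reject if there is none. Then repeat the following step as long as possible.

> Find a vertex $v$ and a homomorphism $h':G\to H_0$ such that $h(v)$ is a tie and $h'(v)\ne h(v)$. Replace $h$ by the homomorphism $u\mapsto f(h(u),h'(u))$.

Each step strictly shrinks the set of vertices mapped to ties. So the process takes time $c_0^t n^{O(1)}$. At the end, let $T$ be the set of vertices that $h$ maps to ties. Every homomorphism $G\to H_0$ then agrees with $h$ on $T$.

We claim that $G\to H$ if and only if there is a map $\alpha:T\to A$ for which
$$v\mapsto(h(v),\alpha(v))$$
is a homomorphism $G[T]\to H$. Given $\varphi:G\to H$, the map $\kappa\varphi$ agrees with $h$ on $T$, which yields $\alpha$. Conversely, given $\alpha$, extend the displayed map by $h$ outside $T$. The graphs $H$ and $H_0$ agree on non-ties, and adjacency between a non-tie and a tie does not depend on the tie's $A$-coordinate. So the extension is a homomorphism.

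By (E3), the conditions on $\alpha$ are of two kinds. An edge of $G[T]$ mapped into $M$ requires equal values at its ends. An edge mapped onto the link requires the values, in the order given by the link, to lie in $R$.

Contract the edges of the first kind, and orient those of the second kind, keeping any loops. We obtain a digraph $I$ such that $G\to H$ if and only if $I\to\mathbb A$. Deleting the vertices outside $T$ from the bags and performing the same contractions gives a tree decomposition of $I$ of width at most $t$. Therefore
$$c(H)\le\max\{c_0,c(\mathbb A)\}.$$

**Lower bound.** If $R$ is empty or contains a loop, then $c(\mathbb A)=1$. Otherwise list $R=\{(a_1,b_1),\dots,(a_k,b_k)\}$. Regard $a=(a_i)$ and $b=(b_i)$ as distinct vertices of $H^k$. By Theorem 1,
$$\{(\varphi(a),\varphi(b)):\ \varphi:H^k\to H\text{ a homomorphism}\}=R,$$
where the projections realize all pairs of $R$.

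Thus $H^k$ serves as an edge gadget in the standard way (compare [15]). An input digraph with a loop can be rejected. In any other input $I$, replace each arc $uv$ by a fresh copy of $H^k$, identifying $a$ with $u$ and $b$ with $v$.

The resulting graph maps to $H$ exactly when $I\to\mathbb A$. Adding one bag for each copy gives a tree decomposition of width at most $\max\{t,|H|^k\}$. Since $|H|^k$ is a constant, $c(\mathbb A)\le c(H)$.

**Small bases.** For odd $k\ge101$, let $\mathbb A_k$ be the product of all $N_k$ blocks of order $k$, regarded as a symmetric digraph. Applying Lemma 5 to each component of an endomorphism shows that $\mathbb A_k$ is rigid.

An input maps to a product exactly when it maps to every factor, so $c(\mathbb A_k)\le k$. The graph $H_k=H(\mathbb A_k,S)$ is connected, rigid and indecomposable, and it satisfies
$$c(H_k)\le\max\{c_0,k\},\qquad |H_k|\ge k^{N_k}.$$
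Since $N_k=2^{\Omega(k)}$, we get $c(H_k)=O(\log\log|H_k|)$. ∎
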